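\documentclass[10pt]{article}
\usepackage{amsthm,amsfonts,amssymb,amsmath}
\usepackage{fullpage}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\ub}{\mathbf u}
\newcommand{\vb}{\mathbf v}
\newcommand{\El}{\mathcal L}
\newcommand{\J}{\mathcal J}
\newcommand{\D}{\mathcal D}
\newcommand{\F}{\mathcal F}
\newcommand{\T}{\mathcal T}
\newcommand{\M}{\mathcal M}
\newcommand{\E}{\mathcal E}
\newcommand{\K}{\mathcal K}
\newcommand{\one}{\mathbf 1}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\allowdisplaybreaks[3]

\title{Nonlinear stability of Lugiato-Lefever soliton crystals\\ with knocked-out teeth}
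\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Starting from one spectrally stable soliton of the Lugiato-Lefever equation, we construct stationary soliton crystals on the line with missing teeth. Their vacancy patterns form a subshift of almost full entropy. Each of these crystals, periodic or not, is nonlinearly stable against fully nonlocalized perturbations, with diffusive decay, and persists under unbounded phase modulations of small slope. An explicit sign condition separates stable from unstable vacancies. We verify all hypotheses for large detuning, where the equation therefore exhibits stable spatial chaos.
\paragraph*{Keywords.} Nonlinear stability; Lugiato-Lefever equation; Soliton crystals; Spatial chaos; Nonlocalized perturbations; Tooth problem\\
\textbf{Mathematics Subject Classification (2020).} 35B35; 35B36; 35Q55; 37B10
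\end{abstract}

\section{Introduction}
This paper concerns the Lugiato-Lefever equation
\begin{align}\label{LLE}
\partial_tu=-\beta i\partial_x^2u-(1+i\alpha)u+i|u|^2u+F,\qquad \beta\in\{-1,1\},\quad\alpha\in\R,\quad F>0,
\end{align}
for $u:\R\times[0,\infty)\to\C$, which describes light in a driven Kerr cavity \cite{LL}. It has stable solitons \cite{Bengel} and stable periodic arrays of solitons \cite{BdR}, called soliton crystals. Crystals observed in Kerr resonators often have vacancies \cite{Cole}, and storing data in a cavity means prescribing an aperiodic pattern of present and absent solitons \cite{Leo}. We ask whether \eqref{LLE} can sustain such patterns for all time.

Diffusively spectrally stable periodic waves of \eqref{LLE} are nonlinearly stable against co-periodic \cite{SS}, localized \cite{HJPR,Zumbrun} and subharmonic \cite{HJPR2} perturbations. Alexopoulos \cite{Alex} treated sums of co-periodic and localized perturbations. His motivation was the \emph{tooth problem}, in which a periodic signal is switched off during some periods. A missing tooth is, however, a perturbation of order one, whereas all these results require data near a possibly modulated periodic wave. Perturbations without decay or periodicity have been handled for reaction-diffusion wave trains \cite{dR,AdR} and for plane waves of a dissipative Gross-Pitaevskii equation \cite{Alex26}. For \eqref{LLE}, such a result in the modulation space $M_{\infty,1}$ was proposed in \cite[\S6.4]{Alex} and is listed as open in \cite{Alex26}.

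We address both questions for crystals of well-separated solitons. We construct stationary crystals with finitely or infinitely many missing teeth, for a set of patterns of almost maximal entropy, and prove that all of them are stable in $M_{\infty,1}$. The intact periodic crystal is a special case. The statement is in \S\ref{s:main}.

The description of pulse trains by nearest-neighbor forces, and the prediction that oscillatory tails lock them into chaotic arrangements, go back to \cite{CER,EMS}. Rigorous stability results cover finitely many pulses \cite{Sandstede} and, for \eqref{LLE}, even multipulses and their periodic extensions \cite{BdR}. Zelik and Mielke \cite{ZM} reduce parabolic equations near infinite pulse configurations to lattice systems. The existence of chaotic orbits near reversible homoclinic orbits is studied in \cite{BRR,HLT}, but these works concern ordinary differential equations and maps, and do not address stability in time. To our knowledge, neither a vacancy nor a spatially chaotic state of \eqref{LLE} was known to be stable.

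There are three obstacles. First, the forces between solitons need not be exactly reciprocal, so small imbalances can add up along an aperiodic crystal. Second, the linearization has no spectral gap, and without periodicity there is no Bloch transform. Third, \eqref{LLE} is not smoothing. We explain our approach in \S\ref{s:strategy} and discuss the sharpness and the limits of the result in \S\ref{s:discussion}.

\section{Preparation and main result}
\subsection{Reformulation as real system}
We start from a single soliton.
\begin{itemize}
\item[(H1)] Equation \eqref{LLE} has a stationary solution $u_\infty+\phi$, where $u_\infty\in\C$, $|u_\infty|<1$, and $\phi\in H^2(\R)$ is even and nonzero.
\end{itemize}
Identify $\C$ with $\R^2$ and let $\J$ be multiplication by $i$. Then $\ub=u-u_\infty$ solves
\begin{align}\label{real}
\ub_t=\F(\ub):=\D\ub_{xx}+G(\ub),\qquad \D=-\beta\J,
\end{align}
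with a cubic polynomial $G$ satisfying $G(0)=0$. Put $\El_\infty=\F'(0)$ and $\El_0=\F'(\phi)$. The symbol of $\El_\infty$ is
\begin{align}\label{symbol}
\widehat\El(k)=-I+h(k)\J+B_\infty,\qquad h(k)=\beta k^2-\alpha+2|u_\infty|^2,
\end{align}
where $B_\infty$ is symmetric, anticommutes with $\J$ and satisfies $B_\infty^2=|u_\infty|^4I$. Its determinant is $1+h(k)^2-|u_\infty|^4$. Hence the equation $\El_\infty w=0$ has four simple exponents $\pm a\pm ib$ with $a,b>0$.

Fix an even $\chi\in C_c^\infty(-1,1)$ with $\sum_{n\in\Z}\chi(\cdot-n)=1$, and let $\Box_n$ be the Fourier multiplier with symbol $\chi(\cdot-n)$. We work in
\[
X=M_{\infty,1}(\R),\qquad \|w\|_X=\sum_{n\in\Z}\|\Box_nw\|_{L^\infty}.
\]
This is a Banach algebra with $C_b^2\hookrightarrow X\hookrightarrow C_b$, on which $i\partial_x^2$ generates a $C_0$-group, see \cite{BO,Alex}. Thus \eqref{real} has unique local mild solutions in $X$. They continue as long as they stay bounded, and they are classical if $\ub(0),\ub_{xx}(0)\in X$ \cite[\S6.1]{Pazy}.

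\subsection{Spectral assumptions and the interaction force}
We assume that the soliton is spectrally stable.
\begin{itemize}
\item[(D1)] There is $\delta>0$ with $\sigma_{L^2}(\El_0)\subset\{\Re\lambda\le-\delta\}\cup\{0\}$.
\item[(D2)] The eigenvalue $0$ of $\El_0$ is algebraically simple.
\end{itemize}
Let $\psi\in\ker\El_0^*$ satisfy $\la\psi,\phi'\ra=1$, where $\la\cdot,\cdot\ra$ is the bilinear $L^2$-pairing. Then $\psi$ is odd. As $x\to\infty$ we have, together with all derivatives,
\[
\phi=\phi_++O(e^{-2ax}),\qquad\psi=\psi_++O(e^{-2ax}),
\]
where $\phi_+,\psi_+=O(e^{-ax})$ solve $\El_\infty\phi_+=0$ and $\El_\infty^*\psi_+=0$. Both are nonzero, since all stable exponents have real part $-a$.

The expression $\mathcal W[v,w]=v\cdot\D w'-v'\cdot\D w$ is constant in $x$ if $\El_\infty^*v=0=\El_\infty w$, and it pairs these solution spaces nondegenerately. We define the \emph{interaction force}
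\begin{align}\label{force}
f(\ell):=-\mathcal W[\psi_+,\phi_+(\ell-\cdot)]=Ae^{-a\ell}\sin(b\ell+\theta),\qquad A\ge0,\quad\theta\in\R.
\end{align}
In fact $A>0$. The functional $\mathcal W[\psi_+,\cdot]$ is nonzero and vanishes on solutions that decay at $+\infty$, while the functions $\phi_+(\ell-\cdot)$ span those that decay at $-\infty$, because $b\neq0$.

We call $L>0$ a \emph{locking distance} if $bL+\theta\in2\pi\Z$, that is, if $f(L)=0<f'(L)$. Removing $m\ge1$ consecutive teeth from a crystal of spacing $L$ leaves a \emph{hole} of length $H=(m+1)L$, and
\[
f'(H)=Ae^{-aH}(a\sin m\theta+b\cos m\theta).
\]
We call $m$ \emph{admissible} if
\begin{align}\label{admissible}
a\sin m\theta+b\cos m\theta>0.
\end{align}
There are infinitely many admissible $m$, since $m\theta$ returns arbitrarily close to $2\pi\Z$.

\subsection{Formulation of main result}\label{s:main}
A \emph{pattern} is a sequence $\omega\in\{0,1\}^\Z$. The entry $\omega_j=1$ marks a hole between the solitons $j$ and $j+1$. The entropy of a closed shift-invariant set $\Omega$ of patterns is
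\[
h_{\rm top}(\Omega)=\lim_{N\to\infty}N^{-1}\log\#\{(\omega_1,\dots,\omega_N):\omega\in\Omega\}\le\log2.
\]

\begin{theorem}\label{main}
Assume {\upshape(H1), (D1), (D2)} and let $m$ be admissible. Let $L$ be a sufficiently large locking distance and put $\epsilon_L=e^{-aL/200}$. There exist a closed shift-invariant set $\Omega\subset\{0,1\}^\Z$ and constants $C,\varepsilon>0$ with the following properties.
\begin{enumerate}
\item[\upshape(i)] $\Omega$ contains every pattern with at most $1/\epsilon_L$ holes, and $h_{\rm top}(\Omega)\ge\log2-\epsilon_L$.
\item[\upshape(ii)] For every $\omega\in\Omega$ there are a smooth stationary solution $\ub_\omega$ of \eqref{real} and points $\bar\xi_j\in\R$ with
\[
\Big\|\ub_\omega-\sum_{j\in\Z}\phi(\cdot-\bar\xi_j)\Big\|_{C_b^2}\le\epsilon_L,\qquad|\bar\xi_{j+1}-\bar\xi_j-(1+m\omega_j)L|\le\epsilon_L\quad(j\in\Z).
\]
\item[\upshape(iii)] Let $\omega\in\Omega$ and $E_0:=\|\vb_0\|_X<\varepsilon$. The solution of \eqref{real} with $\ub(0)=\ub_\omega+\vb_0$ is global, and there is $\gamma\in C^1(\R\times[0,\infty))$ such that, for all $t\ge0$,
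\begin{gather*}
\|\ub(t)-\ub_\omega\|_X+\|\gamma(t)\|_{L^\infty}\le CE_0,\\
\|\ub(t)-\ub_\omega(\cdot+\gamma(\cdot,t))\|_X+\|\gamma_x(t)\|_{L^\infty}\le\frac{CE_0}{\sqrt{1+t}},\qquad\|\gamma_t(t)\|_{L^\infty}\le\frac{CE_0}{1+t}.
\end{gather*}
\item[\upshape(iv)] Let $\omega\in\Omega$, let $\gamma_0\in C^2(\R)$ be possibly unbounded, and let $E_0:=\|\gamma_0'\|_{C^1_b}+\|\vb_0\|_X<\varepsilon$. The solution with $\ub(0)=\ub_\omega(\cdot+\gamma_0)+\vb_0$ is global, and there is $\gamma\in C^1(\R\times[0,\infty))$ with $\|\gamma(0)-\gamma_0\|_{L^\infty}\le CE_0$ such that, for all $t\ge0$,
\[
\|\ub(t)-\ub_\omega(\cdot+\gamma(\cdot,t))\|_X+\|\gamma_x(t)\|_{L^\infty}\le CE_0,\qquad\|\gamma_t(t)\|_{L^\infty}\le\frac{CE_0}{\sqrt{1+t}}.
\]
\end{enumerate}
\end{theorem}

Since $\Omega$ has positive entropy, it contains uncountably many aperiodic patterns. The constants $C,\varepsilon$ depend on $L$ but not on the pattern. Every small $C_b^2$-perturbation is allowed, and the rates in (iii) are those of the heat equation with bounded data.

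For large detuning the theorem holds unconditionally, with holes that consist of a single missing tooth.

\begin{proposition}\label{p:NLS}
Let $\beta=-1$ and $F=F_0\sqrt\alpha$ with fixed $F_0>2\sqrt2/\pi$. For all sufficiently large $\alpha$, the assumptions {\upshape(H1), (D1), (D2)} hold and $m=1$ is admissible.
\end{proposition}

The three assumptions are due to Bengel \cite{Bengel}. We prove admissibility in Appendix \ref{app}.

\subsection{Strategy of proof}\label{s:strategy}
Solitons at positions $\xi_j$ with gaps $\ell_j=\xi_{j+1}-\xi_j$ move, to leading order, with velocities $f(\ell_j)-f(\ell_{j-1})$. We regard $f(\ell_j)$ as the stress in the $j$-th gap. In a stationary crystal the stress is nearly constant from one gap to the next, but it may drift over long distances. We define $\Omega$ as the set of patterns that carry an analytic one-parameter family of equilibria without such a drift. To show that $\Omega$ is large, we repeatedly join a word to the mirror image of another word with almost the same outgoing stress. By the pigeonhole principle, this costs a summable amount of entropy (\S\ref{s:crystals}).

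For the dynamics, we let the parameter of the family depend on the site $j$ and on time. In this variable $s_j(t)$, the gaps obey a discrete diffusion equation in divergence form. Its coefficients are irregular in $j$, but one can differentiate it in time. Energy estimates with exponential weights on the diffusive scale, as is classical for heat kernels, then replace the Bloch transform (\S\ref{s:stability}). The rest of the solution is exponentially damped in $X$, because high-frequency waves spend little time near the solitons (\S\ref{s:linear}). We choose the ansatz so that this remainder acts on the positions only at cubic order in the velocities (\S\ref{s:scheme}).

\paragraph*{Notation.} We fix $m$ and set
\[
q=e^{-aL/40},\qquad a'=a-\frac{a}{40(m+2)},\qquad\text{so that}\quad e^{-a'\ell}\le q^{-1}e^{-a\ell}\ \text{ for }\ell\le L+H.
\]
Let $\Xi$ be the set of real sequences $\xi$ whose gaps lie in $[L-2,H+2]$. For $\xi\in\Xi$ we write $\phi_j=\phi(\cdot-\xi_j)$, $\psi_j=\psi(\cdot-\xi_j)$, $\Phi_\xi=\sum_j\phi_j$ and $\El_\xi=\F'(\Phi_\xi)$. For sequences, $\nabla s_j=s_j-s_{j-1}$ and $\nabla^+s_j=s_{j+1}-s_j$, and $\one$ is the constant sequence. We write $D$ for Fr\'echet derivatives and $\la x\ra=(1+|x|^2)^{1/2}$.

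The distance $L$ is always large. Up to the end of \S\ref{s:manifold}, the constants in $\lesssim$ and $O(\cdot)$ do not depend on $L$, $\xi$, $\omega$ or on weights, and $o(1)$ refers to $L\to\infty$, uniformly in the same data.

\section{Linear estimates}\label{s:linear}
\subsection{Semigroup estimates on \texorpdfstring{$L^2(\R)$}{L2}}
Let $3\delta_0=\min\{\delta,1-|u_\infty|^2\}$. The symmetric part of \eqref{symbol} is at most $-3\delta_0I$. The following lemma is essentially contained in \cite{Bengel}.

\begin{lemma}\label{l:L2}
If $k\in\{0,2\}$ and $\la g,\phi'\ra=0$, then $\|e^{t\El_0^*}g\|_{H^k}\lesssim e^{-2\delta_0t}\|g\|_{H^k}$ for $t\ge0$.
\end{lemma}
\begin{proof}
For $\Re\lambda\ge-\frac52\delta_0$, the matrix $(\lambda-\widehat\El(k))^{-1}$ is bounded by $C\sum_\pm\la\lambda\pm ik^2\ra^{-1}$. This bound tends to $0$ in $L^2(dk)$ as $|\lambda|\to\infty$. So $(\lambda-\El_\infty)^{-1}$ is uniformly bounded on $L^2$ and tends to $0$ as a map $L^2\to L^\infty$. Since $G'(\phi)-G'(0)\in L^2$, a Neumann series bounds $(\lambda-\El_0)^{-1}$ uniformly for large $|\lambda|$. The Gearhart-Pr\"uss theorem \cite[Theorem V.1.11]{EN} and (D1), (D2) give the case $k=0$. For $k=2$, use the graph norm.
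\end{proof}

\subsection{Semigroup estimates on \texorpdfstring{$M_{\infty,1}(\R)$}{M}}
\begin{proposition}\label{p:semigroup}
There is $C_0>0$ such that, for every $t_*>0$ and all $L$ that are large depending on $t_*$,
\[
\|e^{t\El_\xi}g\|_X\le C_0e^{-\delta_0t}\|g\|_X+C_0e^{\delta_0t_*}\sup_j|\la\psi_j,g\ra|,\qquad\xi\in\Xi,\quad g\in X,\quad t\in[0,t_*].
\]
\end{proposition}
\begin{proof}
Put $w(t)=e^{t\El_\xi}g$ and $w_n=\sup_{t\le t_*}e^{\delta_0t}\|\Box_nw(t)\|_{L^\infty}$. The implicit constants below do not depend on $t_*$.

\emph{High frequencies.} Take $\tilde\chi\in C_c^\infty$ equal to $1$ on $[-1,1]$. The kernel $K_n$ of the multiplier $\tilde\chi(k-n)e^{t\widehat\El(k)}$ satisfies
\begin{align}\label{kernel}
|K_n(t,x)|\lesssim e^{-2\delta_0t}\sum_\pm\la x\pm2nt\ra^{-2}.
\end{align}
For bounded $n$, integrate by parts twice and use $|\partial_k^ie^{t\widehat\El(k)}|\lesssim\la t\ra^ie^{-3\delta_0t}$. For large $|n|$, write $e^{t\widehat\El}=e^{-t}\sum_\pm e^{\pm itW}Q_\pm$ with $W=(h^2-|u_\infty|^4)^{1/2}$. The projections $Q_\pm$ and their derivatives are bounded, and so are $W'-2n$ and $W''$ on the support of $\tilde\chi(\cdot-n)$. Two integrations by parts against $e^{ik(x\pm2nt)}$ give \eqref{kernel}.

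Now $\El_\xi=\El_\infty+B$, where $B$ and its derivatives are $O(\varpi)$ with $\varpi(x)=\sum_j\la x-\xi_j\ra^{-2}$. Duhamel's formula and \eqref{kernel} show that $\sum_nw_n<\infty$. We have $\la\cdot\ra^{-2}*\varpi\lesssim\varpi$, and hence $|\Box_iB|\lesssim\la i\ra^{-2}\varpi$. Comparing Fourier supports, we obtain
\[
|\Box_n(Bw)|\lesssim\varpi\sum_k\la n-k\ra^{-2}\|\Box_kw\|_{L^\infty}.
\]
Since $\int_I\varpi\lesssim1+|I|/L$ for every interval $I$,
\[
\int_0^\infty e^{-\delta_0\tau}\varpi(x\pm2n\tau)\,d\tau\lesssim\la n\ra^{-1}+L^{-1}.
\]
Duhamel's formula therefore gives $w_n\lesssim\|\Box_ng\|_{L^\infty}+(\la n\ra^{-1}+L^{-1})\sum_k\la n-k\ra^{-2}w_k$. We sum over $n$ and absorb the terms with large $|k|$. For some $N$ independent of $t_*$ and $L$, this yields
\begin{align}\label{high}
\sum_nw_n\lesssim\|g\|_X+\sum_{|n|\le N}w_n.
\end{align}

\emph{Low frequencies.} Let $|n|\le N$ and $x_0\in\R$. Translate so that a soliton nearest to $x_0$ sits at $0$. The components of $\Box_nw(t)(x_0)$ have the form $\la v,w(t)\ra$, where $v(\cdot+x_0)$ belongs to a fixed finite set of Schwartz functions. Put $z(t)=e^{t\El_0^*}(v-\la v,\phi'\ra\psi)$. Lemma \ref{l:L2} gives $\|z(t)\|_{H^2}\lesssim e^{-2\delta_0t}$.

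The function $\tilde z=(x-x_0)z$ solves $\tilde z_t=\El_0^*\tilde z-2\D^Tz_x$, and $\tilde z(0)$ is bounded in $L^2$ uniformly in $x_0$. Since $\la z,\phi'\ra=0$, we have $\la\tilde z,\phi'\ra=\la z,x\phi'\ra=O(e^{-2\delta_0t})$. Lemma \ref{l:L2} and Duhamel's formula control the complementary component. Thus
\[
\|z(t)\|_{L^1}\lesssim\|\la x-x_0\ra z(t)\|_{L^2}\lesssim e^{-\delta_0t},\qquad\|\la x-x_0\ra e^{t\El_0^*}v\|_{L^2}\lesssim1.
\]
By duality,
\[
\la v,w(t)\ra=\la z(t),g\ra+\la v,\phi'\ra\la\psi,g\ra+\int_0^t\big\la e^{(t-\tau)\El_0^*}v,(G'(\Phi_\xi)-G'(\phi))w(\tau)\big\ra\,d\tau.
\]
All other solitons have distance at least $L/2-1$ from $x_0$. So $\la x-x_0\ra^{-1}(G'(\Phi_\xi)-G'(\phi))$ is $O(L^{-1/2})$ in $L^2$, and
\[
w_n\lesssim\|g\|_X+e^{\delta_0t_*}\Big(\sup_j|\la\psi_j,g\ra|+L^{-1/2}\sum_kw_k\Big).
\]
Insert this into \eqref{high} and absorb the last term.
\end{proof}

\subsection{Resolvent estimates in weighted spaces}
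A \emph{weight} is a function $\rho>0$ such that $\log\rho$ is $a'$-Lipschitz. We set $\|w\|_{C^k_\rho}=\max_{i\le k}\|\rho^{-1}\partial_x^iw\|_{L^\infty}$ and $\|c\|_{\ell^\infty_\rho}=\sup_j|c_j|/\rho(\xi_j)$. Fix odd $Y_*,Z_*\in C_c^\infty(\R;\R^2)$ with $\la Y_*,\phi'\ra=\la\psi,Z_*\ra=-1$, and put
\[
Zc=\sum_jc_jZ_*(\cdot-\xi_j),\qquad Yw=\big(\la Y_*(\cdot-\xi_j),w\ra\big)_{j\in\Z}.
\]

\begin{lemma}\label{l:resolvent}
The map $(w,c)\mapsto(\El_\xi w-Zc,Yw)$ from $C^2_\rho\times\ell^\infty_\rho$ to $C_\rho\times\ell^\infty_\rho$ has a uniformly bounded inverse. For a small fixed $\lambda_0>0$ and $|\lambda|=\lambda_0$, the same holds for $\lambda-\El_\xi:C^2_\rho\to C_\rho$, and
\begin{align}\label{projection}
\frac1{2\pi i}\oint_{|\lambda|=\lambda_0}(\lambda-\El_\xi)^{-1}\,d\lambda=\sum_j\phi_j'\la\psi_j,\cdot\ra+o(1)\quad\text{as maps }C_\rho\to C^2_\rho.
\end{align}
\end{lemma}
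\begin{proof}
First consider one soliton at $0$ and the problem $\El_0w-cZ_*=g$ with $\la Y_*,w\ra$ prescribed. By (D1) and (D2), it is uniquely solvable in $H^2\times\C$ for $g\in L^2$. The Green's function of $\El_\infty$ and its derivative are $O(e^{-a|x|})$, so $\El_\infty:C^2_\rho\to C_\rho$ has a uniformly bounded inverse. Let $B_0=G'(\phi)-G'(0)=O(e^{-a|x|})$. For $g\in C_\rho$, the function $w-\El_\infty^{-1}g$ must solve the problem with right-hand side $-B_0\El_\infty^{-1}g$, whose $L^2$-norm is $O(\rho(0)\|g\|_{C_\rho})$. We solve this in $H^2$. The identity $w=\El_\infty^{-1}(g+cZ_*-B_0w)$ then gives the bound in $C^2_\rho$. It also shows that any kernel element in $C^2_\rho$ lies in $H^2$ and hence vanishes. The same argument applies to $\lambda-\El_0$ if $\lambda_0<\delta$ is so small that the Green's function of $\lambda-\El_\infty$ decays at rate $(a+a')/2$.

For $\xi\in\Xi$, take a partition of unity $\chi_j$ subordinate to the intervals $(\xi_{j-1}+L/3,\xi_{j+1}-L/3)$. Take cut-offs $\tilde\chi_j$ supported in $(\xi_{j-1}+L/4,\xi_{j+1}-L/4)$ with $\tilde\chi_j\chi_j=\chi_j$. All can be chosen with derivatives $O(L^{-1})$. Solve the problem for the $j$-th soliton with right-hand side $\chi_jg$, multiply by $\tilde\chi_j$ and sum over $j$. This is a right inverse up to an error $O(L^{-1})$, which a Neumann series removes. For injectivity, apply the one-soliton bound to $\chi_jw$. Integrating the approximate resolvent over the circle gives $\sum_j\tilde\chi_j\phi_j'\la\psi_j,\chi_j\,\cdot\ra$, and \eqref{projection} follows.
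\end{proof}

\section{Construction of the crystals}\label{s:crystals}
\subsection{The interaction law}
We look for a profile $U_0(\xi)$ and a sequence $\Lambda$ with $\F(U_0)=Z\Lambda$ and $YU_0=0$. The profile is stationary when $\Lambda=0$. To vary the gaps, we stretch the line near their midpoints $x_k=(\xi_k+\xi_{k+1})/2$. Fix $\zeta\in C_c^\infty(-1,1)$ with $\zeta\ge0$ and $\int\zeta=1$. For small $p\in\ell^\infty(\Z;\C)$ put
\[
\zeta_k=\zeta(\cdot-x_k),\qquad J_p=1+\sum_kp_k\zeta_k,\qquad\Delta_p=(J_p^{-1}\partial_x)^2.
\]
If $p$ is real and $\xi'$ has gaps $\ell+p$, the \emph{stretching map} $\Theta$ from $\xi$ to $\xi'$ is defined by $\Theta'=J_p$ and $\Theta(\xi_j)=\xi_j'$. It pulls the problem at $\xi'$ back to
\begin{align}\label{LS}
\D\Delta_p\hat U_0+G(\hat U_0)=Z\Lambda,\qquad Y\hat U_0=0.
\end{align}

\begin{lemma}\label{l:LS}
There is $p_0\in(0,1)$ such that, for $\xi\in\Xi$ and $\|p\|_\infty<p_0$, system \eqref{LS} has a unique solution in a ball of fixed radius about $(\Phi_\xi,0)$ in $C_b^2\times\ell^\infty$. It is analytic in $p$. With $\rho_*(x)=e^{-a'\min_j|x-\xi_j|}$, the quantity $\|\hat U_0-\Phi_\xi\|_{C^2_{\rho_*}}+\|\Lambda\|_\infty$ is $o(1)$, and it is $O(e^{-aL/2})$ if $p=0$.
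\end{lemma}
\begin{proof}
We have $|\F(\Phi_\xi)|\lesssim\sum_{i\ne j}|\phi_i||\phi_j|\lesssim e^{-aL/2}\rho_*$. Moreover, $Y\Phi_\xi=O(e^{-aL})$ and $(\Delta_p-\partial_x^2)\Phi_\xi=o(1)\rho_*$. For every weight, $\Delta_p-\partial_x^2$ has norm $O(p_0)$ from $C^2_\rho$ to $C_\rho$. Now use Lemma \ref{l:resolvent} and the contraction principle, with the weights $1$ and $\rho_*\le1$.
\end{proof}

We set $U_0(\xi)=\hat U_0|_{p=0}$. By the implicit function theorem, $U_0$ is smooth with values in every $C_b^k$ under $\ell^\infty$-variations of $\xi$, with uniformly bounded derivatives. Uniqueness gives $U_0(\xi')\circ\Theta=\hat U_0(p)$ for real $p$. So $\Lambda=\Lambda(\ell)$ is an analytic function of the gaps on the convex set
\[
\mathcal G=\{\ell:\ \Re\ell_k\in[L-1,H+1],\ |\Im\ell_k|\le p_0/4\text{ for all }k\}.
\]
It commutes with the shift, and reflection in $x$ gives
\begin{align}\label{reflection}
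\Lambda_j((\ell_{-k})_k)=-\Lambda_{1-j}(\ell).
\end{align}
In particular, $\Lambda$ vanishes on constant sequences. So does the remainder $r$ defined by
\[
\Lambda_j(\ell)=f(\ell_j)-f(\ell_{j-1})+r_j(\ell).
\]
The force across a hole is far weaker than the force across an ordinary gap. We therefore need to estimate $\partial_k=\partial/\partial\ell_k$ relative to the strength of the gap $k$ itself.

\begin{proposition}\label{p:law}
Let $\ell_{jk}$ be the sum of the real parts of the gaps that lie between soliton $j$ and gap $k$. On $\mathcal G$,
\begin{align}\label{law}
|\partial_k\Lambda_j|\lesssim e^{-a'(\Re\ell_k+\ell_{jk})},\qquad|\partial_kr_j|\le q^{1+|j-k|}e^{-a\Re\ell_k}.
\end{align}
\end{proposition}
\begin{proof}
Take $\xi\in\Xi$ with gaps $\ell$. The derivative $(W,c)$ of $(\hat U_0,\Lambda)$ with respect to $p$ in the direction $h$ solves
\begin{align}\label{variation}
\big(\D\Delta_p+G'(\hat U_0)\big)W-Zc=\sum_kh_k\Sigma_k,\qquad YW=0.
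\end{align}
Here $\Sigma_k=-\D(\partial_{p_k}\Delta_p)\hat U_0$ is supported in $[x_k-1,x_k+1]$, and it is $O(e^{-a'\ell_k/2})$ by Lemma \ref{l:LS}. Lemma \ref{l:resolvent} with growing weights shows that $D\Lambda_j[h]=\sum_kh_k\partial_k\Lambda_j$. Now let $h$ be the $k$-th unit vector. The weight $e^{-a'|x-x_k|}$ gives
\begin{align}\label{Wbound}
|W(x)|\lesssim e^{-a'\ell_k/2-a'|x-x_k|},\qquad|c_j|\lesssim e^{-a'\ell_k/2-a'|\xi_j-x_k|}.
\end{align}
This proves the first estimate. It implies the second one for $j\notin\{k,k+1\}$, because then $\ell_{jk}\ge(L-1)(1+|j-k|)/3$.

Let $j=k$ and $p=0$. Pairing \eqref{variation} with $\psi_k$ gives
\[
c_k=\la\psi_k,\Sigma_k\ra-\la\psi_k,(G'(U_0)-G'(\phi_k))W\ra+O(e^{-a'\ell_k-aL}).
\]
By \eqref{Wbound}, $|\psi_k||W|\lesssim e^{-a'\ell_k-2a'\operatorname{dist}(x,[\xi_k,x_k])}$. Within distance $L/4$ of $[\xi_k,x_k]$ we have $|U_0-\phi_k|\lesssim e^{-aL/4}$. So the second term is $O(e^{-a'\ell_k-aL/5})$. Since $\Sigma_k=\D(2\zeta_kU_0''+\zeta_k'U_0')$, the first term equals $\int\zeta_k\mathcal W[\psi_k,U_0']$. On the support of $\zeta_k$, Lemma \ref{l:LS} gives, with two derivatives,
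\[
U_0=\phi_+(\cdot-\xi_k)+\phi_+(\xi_{k+1}-\cdot)+O(e^{-aL/2-a'\ell_k/2}),\qquad\psi_k=\psi_+(\cdot-\xi_k)+O(e^{-a\ell_k}).
\]
As $\mathcal W[\psi_+,\phi_+']=0$, definition \eqref{force} shows that the first term is $f'(\ell_k)+O(e^{-a'\ell_k-aL/2})$. Thus $|\partial_kr_k|\lesssim e^{-a'\ell_k-aL/5}$ for real gaps in $[L-2,H+2]$.

For $\ell\in\mathcal G$, consider $\tau\mapsto e^{a'\Re\ell_k}\partial_kr_k(\Re\ell+3\tau\Im\ell)$ on the unit disc. This function is $O(1)$, and it is $O(e^{-aL/5})$ on the real diameter. In the upper half-disc, that diameter has harmonic measure greater than $\frac12$ at $\tau=i/3$. The two-constants theorem gives $|\partial_kr_k|\lesssim q^4e^{-a'\Re\ell_k}\le q^3e^{-a\Re\ell_k}$. The case $j=k+1$ follows from \eqref{reflection}.
\end{proof}

Integration along segments also gives the cruder bound
\begin{align}\label{crude}
|\Lambda_j(\ell)-\Lambda_j(\ell')|\lesssim\sum_kq^{|j-k|}\min\{1,|\ell_k-\ell_k'|\},\qquad\ell,\ell'\in\mathcal G.
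\end{align}

\subsection{Reference configurations and stress variables}
The remainder $r$ may exceed the force $e^{-aH}$ across a hole. We remove its leading part by balancing each group of consecutive teeth exactly.

\begin{lemma}\label{l:reference}
There are $\tilde H=H+O(q^{1/2})$ and, for each $n\in\N_0\cup\{\infty\}$, an even real sequence $\ell^{(n)}$ with
\[
\Lambda(\ell^{(n)})=0,\qquad\ell^{(n)}_0=\tilde H,\qquad\ell_j^{(n)}=L+O(q^{1/2})\quad(1\le j\le n).
\]
It is $(n+1)$-periodic if $n<\infty$. For some $T$ we have $\ell_j^{(\infty)}=T+O(q^{j/2})$ for $j\ge1$ and $\sum_{j\in\Z}(\ell_j^{(\infty)}-T)=mT$.
\end{lemma}
\begin{proof}
Let $\tilde H\in[H-1,H+1]$. By \eqref{reflection} and periodicity, it suffices to solve $\Lambda_j=0$ for $1\le j\le\lceil n/2\rceil$. For these $j$, take real unknowns $\tau_j$ with $|\tau_j|\le q^{j/2}e^{-aL}$. Define $\ell_0=\tilde H$, and define $\ell_j$ near $L$ by $f(\ell_j)=f(\tilde H)+\sum_{i\le j}\tau_i$. Extend $\ell$ by evenness and, if $n<\infty$, by periodicity. Then $\ell_j=L+O(q^{1/2})$, and $|\ell_k-\ell_j|\lesssim q^{(j-|j-k|)/2}$ for $1\le k\le n$. All other $k$ satisfy $|j-k|\ge j$. Comparing $\ell$ with $\ell_j\one$ and using \eqref{law}, we get
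\[
|r_j(\ell)|\lesssim e^{-aL}\sum_kq^{1+|j-k|}\min\{1,|\ell_k-\ell_j|\}\lesssim q^{1+j/2}e^{-aL}.
\]
So $\tau\mapsto-r(\ell)$ is a continuous self-map of a convex set that is compact in the product topology. The Schauder-Tychonoff theorem gives a fixed point.

For $n=\infty$, we include $\tilde H$ among the unknowns. We map it to $(m+1)T-2\sum_{j\ge1}(\ell_j-T)=H+O(q^{1/2})$, where $T=\lim_{j\to\infty}\ell_j$. We then use the resulting $\tilde H$ for all finite $n$.
\end{proof}

Let $n_0=400(m+1)$. For a pattern $\omega$ we define reference gaps $\ell^\omega$ as follows.
\begin{itemize}
\item If $\omega_k=1$, then $\ell^\omega_k=\tilde H$.
\item On a maximal run of $n<n_0$ zeros, we use $\ell^{(n)}_1,\dots,\ell^{(n)}_n$.
\item On longer runs, $\ell_k^\omega=\ell_i^{(\infty)}$, where $i$ is the distance from $k$ to the nearest hole. If there is no hole, then $\ell^\omega=T\one$.
\end{itemize}
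Put $\mu=\mu_0e^{-aH}$ with a small constant $\mu_0>0$ independent of $L$. By \eqref{admissible}, the equations
\[
f(\ell_k)=f(\ell_k^\omega)+\mu\sigma_k,\qquad|\sigma_k|<3,
\]
define $\ell=\ell(\omega,\sigma)\in\mathcal G$ near $\ell^\omega$, analytically in $\sigma$. Moreover, $|f'(\ell_k)|\gtrsim e^{-a\Re\ell_k}$, and $f'(\ell_k)>0$ for real $\sigma_k$. We write
\[
\E_j(\omega,\sigma):=\mu^{-1}\Lambda_j(\ell(\omega,\sigma))=\nabla\sigma_j+\mathcal R_j(\omega,\sigma).
\]
The map $\E$ inherits the shift and reflection symmetries, and $\E(0,s\one)=0$ for $|s|<3$.

\begin{lemma}\label{l:R}
We have $|\mathcal R_j|\lesssim q$. If $N\ge0$ and $\omega_k=\omega_k'$ for $|k-j|<N$, then
\[
|\mathcal R_j(\omega,\sigma)-\mathcal R_j(\omega',\sigma')|\lesssim qe^{-N}+q\sum_ke^{-|j-k|}|\sigma_k-\sigma_k'|.
\]
\end{lemma}
\begin{proof}
We have $\mu\mathcal R_j=\Lambda_j(\ell^\omega)+r_j(\ell(\omega,\sigma))-r_j(\ell^\omega)$. Since $d\ell_k/d\sigma_k=\mu/f'(\ell_k)$, estimate \eqref{law} gives the asserted dependence on $\sigma$. For the first claim it remains to prove $|\Lambda_j(\ell^\omega)|\lesssim qe^{-aH}$. This is trivial if $\omega=0$. Otherwise, let soliton $j$ belong to a group of teeth with $n\in\N_0\cup\{\infty\}$ ordinary gaps.

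If $n<n_0$, then $\ell^\omega$ agrees with a shift of $\ell^{(n)}$ on this group and on both adjacent holes. By the first bound in \eqref{law}, changing the gaps beyond these holes changes $\Lambda_j$ by $O(e^{-a'(L+H)})=O(qe^{-aH})$.

If $n\ge n_0$, we may assume that the nearest hole is gap $0$ and that $1\le j\le n/2+1$. Compare $\ell^\omega$ with $\ell^{(\infty)}$. The gaps $k<0$ again contribute $O(qe^{-aH})$. For $0\le k\le3n/4$ the two sequences differ by $O(q^{n/8})$, and $|j-k|\ge n/4-1$ for larger $k$. By \eqref{crude}, these gaps contribute $O(q^{n_0/8})=O(qe^{-aH})$.

Finally, consider the dependence on $\omega$. For $N<2n_0$ it follows from the first claim. For $N\ge2n_0$, the definition of $\ell^\omega$ gives $|\ell_k(\omega,\sigma)-\ell_k(\omega',\sigma)|\lesssim q^{N/4}$ for $|k-j|\le N/2$. Then \eqref{crude} bounds the difference by $C\mu^{-1}q^{N/4}\lesssim q^{N/5}\lesssim qe^{-N}$.
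\end{proof}

\subsection{Balanced patterns and their entropy}
Let $d\le2$ and $\vartheta<1$. A \emph{$(d,\vartheta)$-family} is a sequence $\bar\sigma=(\bar\sigma_j)$ of analytic functions on $\{|s|<d\}$, real for real $s$, with
\[
|\bar\sigma_j(s)-s|\le\vartheta,\qquad|\bar\sigma_j'(s)-1|\le\vartheta.
\]
It is \emph{exact} for $\omega$ if $\E(\omega,\bar\sigma(s))=0$ for all $s$. We define the set of \emph{balanced} patterns
\[
\Omega=\{\omega:\ \omega\text{ has an exact }(1,q^{1/4})\text{-family}\}.
\]
It is shift-invariant, and it is closed by Montel's theorem and Lemma \ref{l:R}.

Given a pattern $\omega$, a family with $\vartheta\le q^{1/4}$ and a \emph{sequence} $s=(s_k)$ in its disc, put $\Gamma(s)=\E(\omega,(\bar\sigma_k(s_k))_k)$. The linear part of $\E_j$ contributes $\bar\sigma_{j-1}(s_j)-\bar\sigma_{j-1}(s_{j-1})$ to $\Gamma_j(s)-\Gamma_j(s_j\one)$. Lemma \ref{l:R} and telescoping therefore give
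\begin{align}\label{gradient}
|\Gamma_j(s)-\Gamma_j(s_j\one)-\nabla s_j|\lesssim q^{1/4}\sum_ke^{-|j-k|}|\nabla s_k|.
\end{align}

\begin{lemma}\label{l:correct}
Let $\bar\sigma$ be a $(d,\vartheta)$-family with $\vartheta\le q^{1/4}$ and $\sum_j\sup_s|\E_j(\omega,\bar\sigma(s))|\le\tau$. If $0<6\tau\le\varsigma<d/2$, then $\omega$ has an exact $(d-2\varsigma,\vartheta+3\tau/\varsigma)$-family. It agrees with $\bar\sigma$ at every $s$ with $\E(\omega,\bar\sigma(s))=0$.
\end{lemma}
\begin{proof}
For a number $s$ with $|s|<d-\varsigma$ and $v\in\ell^1$ with $\|v\|_{\ell^1}<6\tau$, put $s_j=s+\sum_{i\le j}v_i$. By \eqref{gradient}, the analytic map $v\mapsto v-\Gamma((s_j)_j)$ takes values in the ball of radius $\tau+Cq^{1/4}\tau\le2\tau$. By Cauchy's estimate, it is a $\frac12$-contraction on the ball of radius $2\tau$. Its fixed point is analytic in $s$ and real for real $s$, and it vanishes if $\Gamma(s\one)=0$. We have $|s_j-s|\le2\tau$, and hence $|\partial_ss_j-1|\le2\tau/\varsigma$ for $|s|<d-2\varsigma$. The required family is $\bar\sigma_j(s_j(s))$.
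\end{proof}

\begin{proposition}\label{p:entropy}
The set $\Omega$ contains all patterns with at most $q^{-1/2}$ holes, and $h_{\rm top}(\Omega)\ge\log2-q^{1/4}$.
\end{proposition}
\begin{proof}
Suppose $\omega$ has at most $q^{-1/2}$ holes. By Lemma \ref{l:R}, the family $\bar\sigma_j(s)=s$ with $d=2$ has residual $\tau\lesssim q^{1/2}$. Lemma \ref{l:correct} gives an exact $(\frac32,Cq^{1/2})$-family.

Choose $k_0$ with $2^{k_0}\le q^{-1/2}<2^{k_0+1}$. For $k\ge k_0$ we construct sets $\mathsf W_k$ of words on $\{1,\dots,N_k\}$. Each $\mathsf w\in\mathsf W_k$, extended by zeros, will have an exact $(d_k,\vartheta_k)$-family $\bar\sigma^{\mathsf w}$. We start with all words of length $N_{k_0}=2^{k_0}$, with $d_{k_0}=\frac32$ and $\vartheta_{k_0}=Cq^{1/2}$. With $\varsigma_k=2^{-k/4}$, we set
\[
N_{k+1}=2N_k+8k,\qquad d_{k+1}=d_k-3\varsigma_k,\qquad\vartheta_{k+1}=\vartheta_k+C2^{-3k/4}.
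\]
For large $L$ we have $d_k\ge1$ and $\vartheta_k\le q^{1/4}$ for all $k$.

\emph{Outgoing stress.} Let $\mathsf w\in\mathsf W_k$. Comparing $\E_j(\mathsf w,\bar\sigma^{\mathsf w})=0$ with $\E_j(0,\bar\sigma_j^{\mathsf w}\one)=0$ gives
\[
|\nabla\bar\sigma_j^{\mathsf w}|\lesssim qe^{-(j-N_k)_+}+q\sum_ie^{-|j-i|}|\nabla\bar\sigma_i^{\mathsf w}|.
\]
Iteration yields $|\nabla\bar\sigma^{\mathsf w}_j|\lesssim e^{-(j-N_k)_+/2}$. So there is an analytic function $\bar\sigma^{\mathsf w}_\infty$, bounded by $3$ on $\{|s|<d_k\}$, with
\begin{align}\label{tail}
|\bar\sigma_j^{\mathsf w}-\bar\sigma_\infty^{\mathsf w}|\lesssim e^{-(j-N_k)/2},\qquad j\ge N_k.
\end{align}

\emph{Sorting.} On $\{|s|<d_k-\varsigma_k\}$, the function $\bar\sigma_\infty^{\mathsf w}$ is determined to within $2^{-k}$ by the first $O(k/\varsigma_k)$ Taylor coefficients of $\bar\sigma_\infty^{\mathsf w}(d_k\,\cdot)$, each rounded to precision $4^{-k}$. This divides $\mathsf W_k$ into at most $\exp(Ck^22^{k/4})$ classes. Let $\mathsf W_{k+1}$ consist of all words formed by $\mathsf w$, then $8k$ zeros, then $\mathsf w'$ read backwards, where $\mathsf w$ and $\mathsf w'$ lie in the same class. By the Cauchy-Schwarz inequality,
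\begin{align}\label{count}
\log\#\mathsf W_{k+1}\ge2\log\#\mathsf W_k-Ck^22^{k/4}.
\end{align}

\emph{Gluing.} For such a word, put $\tilde\sigma_j=\bar\sigma_j^{\mathsf w}$ for $j\le N_k+4k$, and $\tilde\sigma_j=\bar\sigma^{\mathsf w'}_{N_{k+1}+1-j}$ otherwise. This is a $(d_k-\varsigma_k,\vartheta_k)$-family. For $j\le N_k+6k$, the new pattern agrees with $\mathsf w$, and $|\tilde\sigma_j-\bar\sigma_j^{\mathsf w}|\lesssim2^{-k}$ by \eqref{tail}. By Lemma \ref{l:R}, the residuals with $j\le N_k+4k+1$ sum to $O(2^{-k})$. By reflection, so do the others. Lemma \ref{l:correct} with $\varsigma=\varsigma_k$ completes the induction.

All words in $\mathsf W_k$ occur in $\Omega$. From \eqref{count} and the recursion for $N_k$ we get
\[
N_k^{-1}\log\#\mathsf W_k\ge\log2-C\sum_{i\ge k_0}i^22^{-3i/4}\ge\log2-q^{1/4}.\qedhere
\]
\end{proof}

For each $\omega\in\Omega$, fix an exact $(1,q^{1/4})$-family. If $\omega$ has at most one hole, take the one from the first step of this proof. Let $\bar\ell_j(s)$ be the gap that corresponds to the stress $\bar\sigma_j(s)$. Choose $\bar\xi$ with gaps $\bar\ell_j(0)$ and set $\ub_\omega=U_0(\bar\xi)$. Then $\F(\ub_\omega)=0$ and $\bar\ell_j(0)=(1+m\omega_j)L+O(q^{1/4})$. Since $q^{1/4}=o(\epsilon_L)$, parts (i) and (ii) of Theorem \ref{main} follow from Proposition \ref{p:entropy} and Lemma \ref{l:LS}.

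\section{Nonlinear iteration scheme}\label{s:scheme}
\subsection{The corrected ansatz}\label{s:manifold}
We correct $U_0$ by one Newton step in the fast directions, in the spirit of the intrinsic low-dimensional manifolds of \cite{MP}. Let $\El=\F'(U_0(\xi))=\El_\xi+o(1)$. Lemma \ref{l:resolvent} applies to $\El$ as well, and we put
\[
P=\frac1{2\pi i}\oint_{|\lambda|=\lambda_0}(\lambda-\El)^{-1}d\lambda,\qquad\mathcal S=\frac1{2\pi i}\oint_{|\lambda|=\lambda_0}(\El-\lambda)^{-1}\frac{d\lambda}\lambda,\qquad\Pi=YP.
\]
Then $P$ is a projection that commutes with $\El$. Moreover, $\mathcal SP=0$ and $\El\mathcal S=\mathcal S\El=I-P$. These operators are smooth in $\xi$. By \eqref{projection}, $\Pi w=-(\la\psi_j,w\ra)_j+o(1)\|w\|_{L^\infty}$. Applying this to $w$ and to $Pw$, and using \eqref{projection} once more, we find
\begin{align}\label{constraint}
\Pi w=0\quad\Longrightarrow\quad\sup_j|\la\psi_j,w\ra|\le o(1)\|w\|_{L^\infty}\quad\text{and}\quad Pw=0.
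\end{align}
We define the corrected profile, its tangent map and the soliton velocities by
\[
U(\xi)=U_0-\mathcal SZ\Lambda,\qquad\T=D_\xi U,\qquad V=(\Pi\T)^{-1}\Pi\F(U).
\]

\begin{proposition}\label{p:ansatz}
For real gaps in $\mathcal G$ we have $\Pi\T=I+o(1)$ on $\ell^\infty$, and
\begin{align}\label{defect}
\|\F(U)-\T V\|_{C_b^2}\lesssim\|\Lambda\|_\infty^2.
\end{align}
Moreover, $V=\M(\ell)\Lambda(\ell)$. The operator $\M$ on $\ell^\infty$ is analytic and bounded on a complex ball of fixed radius about each such $\ell$. At real $\ell$,
\begin{align}\label{M}
|(\M c-c)_j|\le o(1)\sum_ke^{-|j-k|}|c_k|,\qquad|(D\M[h]c)_j|\lesssim\|c\|_\infty\sum_ke^{-|j-k|}|h_k|.
\end{align}
\end{proposition}
\begin{proof}
Taylor's formula gives
\begin{align}\label{FU}
\F(U)=PZ\Lambda-\mathcal Q\mathcal SZ\Lambda,\qquad\mathcal Q=\int_0^1\big(G'(U_0-\tau\mathcal SZ\Lambda)-G'(U_0)\big)\,d\tau=O(\|\Lambda\|_\infty).
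\end{align}
So $\M=(\Pi\T)^{-1}\Pi(I-\mathcal Q\mathcal S)Z$, once $\Pi\T$ is known to be invertible.

To estimate $\M$, we pull all objects back by $\Theta$ and regard them as functions of $p$. Call a weight \emph{slow} if $\log\rho$ is $(2/L)$-Lipschitz. Such a weight varies by a bounded factor across each gap. Call an analytic family $\mathcal A(p)$ of linear maps between spaces $C^k_b$ or $\ell^\infty$ \emph{local} if, for all slow weights,
\[
\|\mathcal Ag\|_\rho\lesssim\|g\|_\rho,\qquad\|D\mathcal A[h]g\|_\rho\lesssim\|h\|_\rho\|g\|.
\]
Here $\|\cdot\|_\rho$ and $\|\cdot\|$ are the weighted and unweighted norms of the respective spaces. Locality is preserved by sums, products and contour integrals. It is preserved by inversion if the inverse satisfies the first bound.

Equation \eqref{variation} gives $\|D\hat U_0[h]\|_{C^2_\rho}+\|D\Lambda[h]\|_\rho\le o(1)\|h\|_\rho$. Hence $\D\Delta_p+G'(\hat U_0)$ is local. After decreasing the radius of the ball of $p$, so are its resolvent and the pull-backs of $P$, $\mathcal S$, $\Pi$ and $\mathcal Q$. The pull-back $\hat U$ of $U$ therefore satisfies $\|D\hat U[h]\|_{C^2_\rho}\le o(1)\|h\|_\rho$. By the chain rule,
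\[
(\T h)\circ\Theta=D\hat U[\nabla^+h]-(\mathcal Ih)J_p^{-1}\hat U_x,
\]
where $\mathcal Ih$ takes the value $h_j$ at $\xi_j$ and has derivative $\sum_k(\nabla^+h_k)\zeta_k$. Cauchy's estimate bounds $D^2\hat U[h,h']$ in $C^2_\rho$ by $C\|h\|_\rho\|h'\|_\infty$. So this expression defines a local map into $C_b$. It equals $-\sum_jh_j\phi_j'+o(1)\|h\|_\rho$ in $C_\rho$.

By \eqref{projection}, both $\Pi\T$ and $\Pi Z$ equal $I+o(1)+O(\|p\|_\infty)$ on $\ell^\infty_\rho$. Thus $\M$ is local on a ball of fixed radius, and $\M=I+o(1)$ on $\ell^\infty_\rho$ at $p=0$. The slow weights $e^{\pm2|x-\xi_k|/L}$ give \eqref{M}.

For \eqref{defect}, we return to the original variable and differentiate \eqref{FU} with respect to $\xi$. This gives $\El\T h=P\,D(Z\Lambda)[h]+O(\|\Lambda\|_\infty\|h\|_\infty)$ in $C_b$. Applying $\mathcal S$, we obtain
\[
\|(I-P)\T h\|_{C_b^2}\lesssim\|\Lambda\|_\infty\|h\|_\infty.
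\]
By the definition of $V$ and \eqref{constraint}, $\F(U)-\T V=(I-P)\F(U)-(I-P)\T V$. Both terms are $O(\|\Lambda\|_\infty^2)$ in $C_b^2$.
\end{proof}

\subsection{The velocities in terms of the local stress}
From now on, constants may depend on $L$, but not on $\omega\in\Omega$. We parametrize gaps near those of $\bar\xi$ by $\ell_j=\bar\ell_j(s_j)$ with a small real sequence $s$. Then $\Lambda=\mu\Gamma(s)$ and $V=V(s)$. The functions
\[
\kappa_j=\bar\ell_j'=\mu\bar\sigma_j'/f'(\bar\ell_j)
\]
are bounded above and below by positive constants, and their derivatives are bounded. For $R\ge1$ and $j_0\in\Z$ we use the local averages
\[
\la y,z\ra_R=R^{-1}\sum_je^{-|j-j_0|/R}y_jz_j,\qquad\|y\|_R^2=\la y,y\ra_R.
\]
Uniformly in $R$ and $j_0$, we have $\|y\|_R\lesssim\|y\|_\infty$ and
\begin{align}\label{parts}
|\la y,\nabla^+z\ra_R+\la\nabla y,z\ra_R|\lesssim R^{-1}\|y\|_R\|z\|_R,\qquad|y_{j_0}|\lesssim\|y\|_R+R\|\nabla y\|_R.
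\end{align}

\begin{lemma}\label{l:V}
Let $s$ be real and small in $\ell^\infty$, and let $\|\cdot\|$ be one of $\|\cdot\|_R$, $\|\cdot\|_{\ell^2}$, $\|\cdot\|_\infty$. Then
\begin{align}
\|V(s)-\mu\nabla s\|&\le\tfrac\mu4\|\nabla s\|,\label{V1}\\
\|DV(s)z-\mu\nabla z\|&\le\tfrac\mu4\|\nabla z\|+C\|\nabla s\|_\infty\|z\|,\label{V2}\\
\|V(s)-DV(0)s\|_\infty&\le C\|s\|_\infty\|\nabla s\|_\infty.\label{V3}
\end{align}
\end{lemma}
\begin{proof}
Convolution with $e^{-|j|}$ is bounded in all three norms by an absolute constant. Since the family is exact, $\Gamma$ vanishes on constant sequences. So \eqref{V1} follows from \eqref{gradient} and \eqref{M}.

Next, write $D\Gamma_j(s)z=D\Gamma_j(s)(z-z_j\one)+z_jD\Gamma_j(s)\one$. As in \eqref{gradient}, the first term equals $\nabla z_j+O(q^{1/4}\sum_ke^{-|j-k|}|\nabla z_k|)$, with a constant independent of $L$. By \eqref{gradient}, $\Gamma(s+\tau\one)=O(\|\nabla s\|_\infty)$ for complex $|\tau|\le\frac12$. Cauchy's estimate gives the same bound for $D\Gamma(s)\one$. Together with \eqref{M}, this proves \eqref{V2}.

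Finally, $\|V(\tau s)\|_\infty\lesssim|\tau|\|\nabla s\|_\infty$ for complex $\tau$ with $|\tau|\|s\|_\infty$ below a fixed constant. Taylor expansion in $\tau$ gives \eqref{V3}.
\end{proof}

\subsection{Modulated perturbation equations and damping}
Let $\xi^*$ have gaps close to those of $\bar\xi$, and let $\|\ub-U(\xi^*)\|_X$ be small. Since $\Pi\T$ is invertible, the implicit function theorem gives a locally unique $\xi\in\xi^*+\ell^\infty$, smooth in $\ub$, with
\begin{align}\label{decomposition}
\ub=U(\xi)+w,\qquad\Pi(\xi)w=0,\qquad\|\xi-\xi^*\|_\infty+\|w\|_X\lesssim\|\ub-U(\xi^*)\|_X.
\end{align}
A classical solution of \eqref{real} and its decomposition can therefore be continued as long as $\|s\|_\infty+\|w\|_X$ remains small. Define $g$ by $\xi_t=V+g$. The gaps then obey
\begin{align}\label{lattice}
\kappa_j(s_j)\,\partial_ts_j=\nabla^+(V(s)+g)_j.
\end{align}

\begin{proposition}\label{p:damping}
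There is $\delta_1>0$ such that, as long as $\|s\|_\infty+\|w\|_X$ is sufficiently small,
\[
\|g\|_\infty\lesssim(\|V\|_\infty+\|w\|_X)\|w\|_X,\qquad\|w(t)\|_X\lesssim e^{-\delta_1t}\|w(0)\|_X+\sup_{\tau\le t}e^{-\delta_1(t-\tau)}\|V(s(\tau))\|_\infty^2.
\]
\end{proposition}
\begin{proof}
We have
\[
w_t=\El w+(\F(U)-\T V)-\T g+\mathcal N,\qquad\mathcal N=G(U+w)-G(U)-G'(U_0)w.
\]
Since $\|\Lambda\|_\infty\lesssim\|V\|_\infty$, we have $\|\mathcal N\|_X\lesssim(\|V\|_\infty+\|w\|_X)\|w\|_X$. By \eqref{constraint}, $\Pi\El w=Y\El Pw=0$. Differentiating $\Pi w=0$ thus gives $\Pi\T g=\Pi\mathcal N+D\Pi[V+g]w$, which proves the bound on $g$.

By \eqref{defect}, it follows that $w_t=\El w+O(\|V\|_\infty^2+\|w\|_X^2)$ in $X$. Fix $t_*$, independently of $L$, with $C_0e^{-\delta_0t_*}\le\frac14$. On $[t_0,t_0+t_*]$, the operator $\El-\El_{\xi(t_0)}$ has norm $o(1)+O(t_*\sup\|\xi_t\|_\infty)$ on $X$. For large $L$ and small $s,w$, Duhamel's formula, Proposition \ref{p:semigroup} and \eqref{constraint} give
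\[
\sup\|w\|_X\lesssim\|w(t_0)\|_X+\sup\|V\|_\infty^2,\qquad\|w(t_0+t_*)\|_X\le\tfrac12\|w(t_0)\|_X+C\sup\|V\|_\infty^2.
\]
The suprema are taken over this interval, and the first bound also holds on its initial subintervals. Iteration proves the claim.
\end{proof}

\section{Nonlinear stability analysis}\label{s:stability}
\subsection{The nonlinear iteration}
We treat parts (iii) and (iv) together. They correspond to $\nu=1$ and $\nu=0$, respectively. Put $y=\xi-\bar\xi$. Consider a classical solution with
\begin{align}\label{initial}
\|s(0)\|_\infty+\|w(0)\|_X\lesssim E_0,\qquad\text{and also }\|y(0)\|_\infty\lesssim E_0\text{ if }\nu=1.
\end{align}
Let $z_j=\kappa_j(s_j)^{-1}\nabla^+V_j$, so that $s_t=z+O(\|g\|_\infty)$. We use the continuous template function
\[
\eta(t_1)=\sup_{t\le t_1}\Big[(1+t)^{\frac\nu2}\Big(\|s\|_\infty+(1+t)^{\frac12}\|V\|_\infty+(1+t)\sup_{j_0}\|z\|_{\sqrt{1+t}}\Big)+(1+t)\|w\|_X\Big].
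\]
We claim that, as long as $\eta=\eta(t_1)$ is below a small fixed constant,
\begin{align}\label{key}
\eta\lesssim\K:=E_0+\eta^{3/2}.
\end{align}
Since $\eta(0)\lesssim E_0$, continuity then shows that for small $E_0$ the solution is global and $\eta(t)\lesssim E_0$ for all $t\ge0$.

To prove \eqref{key}, fix $t_1$ and $j_0$, and put $R=\sqrt{1+t_1}$. In this subsection we abbreviate $\|\cdot\|=\|\cdot\|_R$ and $\la\cdot,\cdot\ra=\la\cdot,\cdot\ra_R$, and $t$ ranges over $[0,t_1]$.

\medskip\noindent\textbf{Bounds on $w$ and $g$.} Proposition \ref{p:damping} gives
\begin{align}\label{wg}
\|w\|_X\lesssim\K(1+t)^{-1},\qquad\|g\|_\infty\lesssim\K(1+t)^{-\frac{3+\nu}2}.
\end{align}

\noindent\textbf{Bound on $s$.} Let $\mathsf E_1=\la\one,(\int_0^{s_j}\tau\kappa_j(\tau)\,d\tau)_j\ra$, which is comparable to $\|s\|^2$. By \eqref{lattice}, \eqref{parts}, \eqref{V1} and Young's inequality,
\begin{align}\label{E1}
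\partial_t\mathsf E_1=\la s,\nabla^+(V+g)\ra\le-\tfrac\mu2\|\nabla s\|^2+CR^{-2}\|s\|^2+C\|g\|_\infty^2.
\end{align}
We show that
\begin{align}\label{sbound}
R^{2+2\nu}\|s(t_1)\|^2+\int_0^{t_1}(1+t)^{1+\nu}\|\nabla s\|^2\,dt\lesssim R^2\K^2.
\end{align}
For $\nu=0$, this follows from Gr\"onwall's inequality, since $R^{-2}t_1\le1$.

For $\nu=1$, we first estimate $S(t)=\int_0^ts(\tau)\,d\tau$. Integrating $y_t=V+g$ and using \eqref{V3} and \eqref{wg} gives $y=DV(0)S+O(\K)$ in $\ell^\infty$. Also
\[
\nabla^+y_j=\bar\ell_j(s_j)-\bar\ell_j(0)=\kappa_j(0)\partial_tS_j+O(\|s\|_\infty^2),
\]
and $\|S\|_\infty\|s\|_\infty^2\lesssim\eta^3\le\K^2$. We pair this identity with $S$ and use \eqref{parts} and \eqref{V2} at $s=0$:
\[
\tfrac12\partial_t\la\kappa(0)S,S\ra\le-\tfrac\mu2\|\nabla S\|^2+CR^{-2}\|S\|^2+C\K^2.
\]
Gr\"onwall's inequality bounds $\int_0^{t_1}\|\nabla S\|^2\,dt$ by $CR^2\K^2$. Hence
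\begin{align}\label{ybound}
\int_0^{t_1}\|y\|^2\,dt\lesssim R^2\K^2.
\end{align}
Since $\kappa_j\gtrsim1$, we have $\|s\|^2\lesssim\la s,\nabla^+y\ra$. Then \eqref{parts} gives $\|s\|^2\lesssim\|\nabla s\|\|y\|+R^{-2}\|y\|^2$. We multiply \eqref{E1} by $(1+t)^2$, insert this bound and absorb the gradient term:
\[
\partial_t\big[(1+t)^2\mathsf E_1\big]+\tfrac\mu4(1+t)^2\|\nabla s\|^2\lesssim\|y\|^2+\K^2.
\]
With \eqref{ybound}, this proves \eqref{sbound}.

\medskip\noindent\textbf{Bound on $z$.} Let $\mathsf E_2=\la\kappa(s)z,z\ra$. Then
\[
\partial_t\mathsf E_2=2\la z,\nabla^+DV(s)s_t\ra-\la\kappa'(s)s_t,z^2\ra.
\]
Each of $R^{-2}$, $\|\nabla s\|_\infty^2$ and $\|g\|_\infty$ is $O((1+t)^{-1})$. So \eqref{parts} and \eqref{V2} give
\[
\partial_t\mathsf E_2+\mu\|\nabla z\|^2\lesssim(1+t)^{-1}\|z\|^2+\|g\|_\infty^2+\la|z|,z^2\ra.
\]
For the cubic term, divide $\Z$ into blocks $I$ of $n=\lceil\sqrt{1+t}\,\rceil$ consecutive sites. On each block, the definition of $\eta$ and the discrete Sobolev inequality give
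\[
\sum_I|z_j|\lesssim\frac\eta n,\qquad\max_Iz_j^2\lesssim\frac1n\sum_Iz_j^2+n\sum_I|\nabla z_j|^2.
\]
The weight varies by a bounded factor on $I$, because $n\le2R$. Therefore $\la|z|,z^2\ra\lesssim\eta((1+t)^{-1}\|z\|^2+\|\nabla z\|^2)$. For small $\eta$ we conclude
\begin{align}\label{E2}
\partial_t\mathsf E_2+\tfrac\mu2\|\nabla z\|^2\lesssim(1+t)^{-1}\|z\|^2+\|g\|_\infty^2.
\end{align}
Since $\mathsf E_2=\la z,\nabla^+V\ra$, estimates \eqref{parts} and \eqref{V1} give $\|z\|^2\lesssim\|\nabla z\|\|\nabla s\|+R^{-2}\|\nabla s\|^2$. We multiply \eqref{E2} by $(1+t)^{3+\nu}$, insert this bound and absorb $\nabla z$:
\[
\partial_t\big[(1+t)^{3+\nu}\mathsf E_2\big]\lesssim(1+t)^{1+\nu}\|\nabla s\|^2+\K^2.
\]
By \eqref{sbound}, $\|z(t_1)\|\lesssim\K R^{-2-\nu}$.

\medskip\noindent\textbf{Pointwise bounds.} At time $t_1$ we have $\|s\|\lesssim\K R^{-\nu}$ by \eqref{sbound}. From $\|\nabla s\|^2\lesssim\la\nabla s,V\ra$ and \eqref{parts} we get
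\[
\|V\|^2\lesssim\|\nabla s\|^2\lesssim\|s\|\|z\|+R^{-2}\|s\|^2\lesssim\K^2R^{-2-2\nu}.
\]
The second inequality in \eqref{parts} now yields $|s_{j_0}|\lesssim\K R^{-\nu}$ and $|V_{j_0}|\lesssim\|V\|+R\|z\|\lesssim\K R^{-1-\nu}$. These bounds hold for every $j_0$, and with any earlier time in place of $t_1$. Together with \eqref{wg} and the bound on $z$, they prove \eqref{key}.

\subsection{Proof of Theorem \ref{main}(iii) and (iv)}
Let $\Theta$ be the stretching map from $\bar\xi$ to a configuration $\xi$ with small $s$. The corresponding $p$ is $O(\|s\|_\infty)$, and $\hat U(0)=\ub_\omega$. Hence
\begin{align}\label{compare}
\|U(\xi)-\ub_\omega\circ\Theta^{-1}\|_{C_b^2}+\|(\Theta^{-1})'-1\|_{C_b^1}\lesssim\|s\|_\infty.
\end{align}

We first check \eqref{initial}. In case (iii), use \eqref{decomposition} with $\xi^*=\bar\xi$. In case (iv), define $\xi^*$ by $\xi_j^*+\gamma_0(\xi_j^*)=\bar\xi_j$. Its gaps differ from those of $\bar\xi$ by $O(E_0)$. For the associated $\Theta$, the function $\Theta^{-1}(x)-x-\gamma_0(x)$ vanishes at every $\xi_j^*$, and its derivative is $O(E_0)$ in $C_b^1$. So it is $O(E_0)$ in $C_b^2$. By \eqref{compare}, $\|\ub(0)-U(\xi^*)\|_X\lesssim E_0$, and \eqref{decomposition} applies.

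Thus $\eta\lesssim E_0$ for all time if the solution is classical. Data with $\ub_{xx}(0)\in X$ are dense in $X$. The solution depends continuously on the data on bounded time intervals, and $\xi$, $w$ and $\xi_t$ are continuous functions of $\ub$. So the same bounds hold for all data in the theorem.

Now put $\gamma(x,t)=\Theta^{-1}(x)-x$, where $\Theta$ belongs to $\xi(t)$. By \eqref{compare} and \eqref{wg},
\begin{gather*}
\|\ub-\ub_\omega(\cdot+\gamma)\|_X+\|\gamma_x\|_{L^\infty}\lesssim\|s\|_\infty+\|w\|_X\lesssim E_0(1+t)^{-\frac\nu2},\\
\|\gamma_t\|_{L^\infty}\lesssim\|V+g\|_\infty\lesssim E_0(1+t)^{-\frac{1+\nu}2}.
\end{gather*}
Since $\|\xi(0)-\xi^*\|_\infty\lesssim E_0$, we also have $\|\gamma(0)-\gamma_0\|_{L^\infty}\lesssim E_0$. This proves (iv).

For (iii), it remains to bound $y$. We know that $\|y_t\|_\infty\lesssim E_0(1+t)^{-1}$, which settles $t_1\le1$. For $t_1\ge1$, estimate \eqref{ybound} provides $t\in[t_1/2,t_1]$ with $\|y(t)\|_R\lesssim E_0$. Hence $\|y(t_1)\|_R\lesssim E_0$. By \eqref{parts}, $|y_{j_0}(t_1)|\lesssim E_0+R\|s(t_1)\|_\infty\lesssim E_0$. Finally,
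\[
\|\ub-\ub_\omega\|_X+\|\gamma\|_{L^\infty}\lesssim\|y\|_\infty+\|w\|_X\lesssim E_0.
\]
This completes the proof of Theorem \ref{main}.\qed

\section{Discussion}\label{s:discussion}
\subsection{The single vacancy and sharpness of the sign condition}
Let $\ub_{\rm per}$ be the $T$-periodic crystal that belongs to $\omega=0$. The next result places the single vacancy in the tooth space $L^2_{\rm per}(0,T)\oplus L^2(\R)$ of \cite{Alex}. It also shows that \eqref{admissible} cannot be dropped.

\begin{proposition}
Assume {\upshape(H1), (D1), (D2)} and $a\sin m\theta+b\cos m\theta\neq0$. Let $L$ be a large locking distance, and let $\omega$ have a single hole. Then $\ub_\omega$ exists and differs from a translate of $\ub_{\rm per}$ by an exponentially localized function. If $a\sin m\theta+b\cos m\theta<0$, then $\F'(\ub_\omega)$ has a positive eigenvalue on $L^2(\R)$.
\end{proposition}
\begin{proof}
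Up to and including Lemma \ref{l:V}, the sign in \eqref{admissible} only determines the sign of $\kappa_j$ at the holes. Let the hole be gap $0$. Since $\ell^\omega=\ell^{(\infty)}$, we have $\E(\omega,0)=0$. By Lemma \ref{l:correct}, $\bar\xi$ has gaps $\ell^{(\infty)}$. By Lemma \ref{l:reference}, it approaches the same translate of $T\Z$ exponentially at both ends. Integrate the weighted bound for $\T$ along the segment from $\bar\xi$ to this lattice, labeled to match at either end. This gives the first claim.

Suppose $\kappa_0<0$, where now $\kappa_j=\kappa_j(0)$. By \eqref{V2}, the operator $\mathcal A=-\nabla^+DV(0)$ satisfies $(\mathcal As,s)_{\ell^2}\ge\frac34\mu\|\nabla s\|_{\ell^2}^2$. For $\lambda>0$, let $s=(\lambda|\kappa|+\mathcal A)^{-1}e_0$, where $e_0$ is the unit vector at $0$. Then
\[
s_0\gtrsim\lambda\|s\|_{\ell^2}^2+\|\nabla s\|_{\ell^2}^2\gtrsim\sqrt\lambda\,s_0^2.
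\]
So $2\lambda|\kappa_0|s_0$ tends to $0$ as $\lambda\to0$, and it tends to $2$ as $\lambda\to\infty$. For some $\lambda$ it equals $1$, which means $(\lambda\kappa+\mathcal A)s=0$. Then $h=DV(0)s\in\ell^2$ satisfies $\nabla^+h=\lambda\kappa s\ne0$, and hence $D_\xi V[h]=\lambda h$. Differentiating \eqref{defect} at $\bar\xi$ gives $\F'(\ub_\omega)\T h=\lambda\T h$. The function $\T h$ is nonzero because $\Pi\T$ is invertible, and it lies in $L^2$ by locality.
\end{proof}

\subsection{Unbalanced patterns}
We do not claim that every pattern is balanced. Nothing in our analysis forces the terms $r_j$ to cancel along an asymmetric pattern. We expect that for some patterns stress builds up until a gap leaves the region where $f'>0$. Deciding this would require the next order of the interaction law.

\subsection{Larger perturbations and other waves}
The solution $\ub_\omega$ is a relaxed crystal, in which the teeth next to a hole have moved slightly. Since $\varepsilon$ depends on $L$, we have not shown that the datum obtained by simply erasing a tooth of $\ub_{\rm per}$ lies in the neighborhood covered by Theorem \ref{main}. This would call for estimates that are uniform in the ratio $f'(H)/f'(L)$. Our proof also relies on the separation of the solitons, so it does not apply to small-amplitude periodic waves.

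\appendix
\section{Proof of Proposition \ref{p:NLS}}\label{app}
Put $\epsilon=1/\alpha$. Rescaling $u$, $x$ and $t$ turns \eqref{LLE} into
\[
u_t=iu_{xx}-iu+i|u|^2u+\epsilon(F_0-u).
\]
This does not change $\theta$ or $b/a$. Choose $\theta_0\in(0,\pi)$ with $\pi F_0\cos\theta_0=2\sqrt2$. By \cite[Theorems 1 and 2, and \S2]{Bengel}, there is a branch of stationary solutions $u_\infty+\phi$, analytic in $\epsilon$, with $u_\infty=O(\epsilon)$ and even $\phi\in H^2$. It starts at $\phi_*=\sqrt2e^{i\theta_0}\operatorname{sech}x$. For small $\epsilon>0$, the spectrum of the linearization lies in $\{-2\epsilon\}\cup\{\Re\lambda=-\epsilon\}\cup\{0\}$, and $0$ is algebraically simple. In the original scaling $u_\infty=O(\sqrt\epsilon)$, so (H1), (D1) and (D2) hold. We now compute $\theta$ in the rescaled variables.

\emph{The adjoint eigenfunction.} Write $\El_0=\J\mathcal H-\epsilon$, where $\mathcal H=\mathcal H_*+O(\epsilon)$ is self-adjoint. On odd functions, the Fredholm operator $\mathcal H_*$ has kernel $\R\phi_*'$. Moreover, $\mathcal H_*\J\phi_*=0$, and hence $\mathcal H_*(x\J\phi_*)=2\J\phi_*'$. Write $\psi=c\J z$. Then
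\[
\mathcal H\phi'=-\epsilon\J\phi',\qquad\mathcal Hz=\epsilon\J z.
\]
For small $\epsilon$, the odd function $z\ne0$ cannot be orthogonal to $\phi_*'$. So we can choose $c\in\R$ such that $\tilde z=z-\phi'$ is orthogonal to $\phi_*'$. From $\mathcal H\tilde z=\epsilon\J(2\phi'+\tilde z)$ we get $\tilde z=\epsilon x\J\phi_*+O(\epsilon^2)$ in $H^2$. Therefore
\[
1=\la\psi,\phi'\ra=c\la\J\tilde z,\phi'\ra=c\big(\tfrac\epsilon2\|\phi_*\|_{L^2}^2+O(\epsilon^2)\big),
\]
and $c>0$.

\emph{The tails.} Since $\phi\to\phi_*$ and $z\to\phi_*'$ in $H^2$, both functions are $O(e^{-3|x|/4})$ uniformly in $\epsilon$. Each solves an equation $v''-\tilde M^2v=n$ with a constant matrix $\tilde M\to I$. Here $n$ converges pointwise and is uniformly $O(e^{-3|x|/2})$. The tail of $v$ is
\[
v_+(x)=-\tfrac12\tilde M^{-1}e^{-\tilde Mx}\int_\R e^{\tilde My}n(y)\,dy.
\]
With $\mathbf e=2\sqrt2e^{i\theta_0}\in\R^2$, dominated convergence gives $\phi_+(0)\to\mathbf e$, $z_+(0)\to-\mathbf e$ and $z_+'(0)\to\mathbf e$ as $\epsilon\to0$.

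For $\phi$, the matrix $\tilde M$ is $M=I-\frac\epsilon2\J+O(\epsilon^2)$. Thus $M=aI-b\tilde\J$ with $\tilde\J^2=-I$, where $a\to1$, $b\to0$ and $\tilde\J\to\J$. Since $\D=\J$, evaluating \eqref{force} at $x=0$ gives
\begin{align*}
f(\ell)&=c\,\big(z_+'(0)-M^Tz_+(0)\big)\cdot e^{-a\ell}\big(\cos(b\ell)I+\sin(b\ell)\tilde\J\big)\phi_+(0)\\
&=c\,e^{-a\ell}\big((2|\mathbf e|^2+o(1))\cos b\ell+o(1)\sin b\ell\big)
\end{align*}
as $\epsilon\to0$, where the terms $o(1)$ do not depend on $\ell$. Hence $\theta\to\pi/2$ modulo $2\pi$, and $a\sin\theta+b\cos\theta\to1$. So $m=1$ is admissible.\qed

\end{document}
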